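\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\tn}{\mathfrak{t}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\po}{\mathfrak{PO}}
\newcommand{\nov}{\Lambda_{nov}}
\newcommand{\novring}{\Lambda_{0,nov}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\val}{val}
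\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\MLag}{MLag}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\Sp}{Sp}

\title{Equivariant Floer cohomology of toric fibers\\ by a translation in the Cartan model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Xiao's theorem, which determines the torus fibers of a compact symplectic toric manifold whose Floer cohomology, equivariant under a subtorus $G$, is non-zero. We show that on torus-invariant forms the Floer differential is exactly contraction with the gradient of the potential function, whether or not the manifold is Fano. The equivariant Floer differential is therefore the Cartan differential with a translated parameter. If the gradient is tangent to $G$, a change of variable removes the translation. Otherwise, wedging with a one-form contracts the complex over the Novikov field. We also compute the torsion over the Novikov ring.
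\end{abstract}

\tableofcontents

\section{Introduction}

The Lagrangian Floer cohomology of a torus fiber in a compact toric manifold is governed by the potential function $\po$, which counts holomorphic discs of Maslov index $2$. Cho-Oh \cite{CO} in the Fano case, and Fukaya-Oh-Ohta-Ono \cite{I} in general, showed that this cohomology is non-zero precisely at the critical points of $\po$. Torus-equivariant versions of Lagrangian Floer theory have been developed by Zernik \cite{Z}, Kim-Lau-Zheng \cite{KLZ}, and Futaki-Sanda \cite{FS}, among others. Xiao \cite{X} defined such a theory for toric fibers and an arbitrary subtorus $G$, and proved that the equivariant Floer cohomology is non-zero precisely where the derivatives of $\po$ along $H^1_G$ vanish. That proof goes through the spectral sequence of the energy filtration, whose convergence is deduced from \cite[Proposition 6.3.9]{book}.

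We prove the same theorem by computing the differential itself. The only Floer-theoretic input is the construction of the ordinary, non-equivariant operators in \cite{I}, which is already needed to state the theorem. The proof uses no spectral sequence, no canonical model and no equivariant $A_\infty$-relations. From \cite{X} we take only definitions.

\subsection{The setup}

Fix a compact symplectic toric manifold $(X,\omega,T^n,\mu)$ with moment polytope $\Delta$, and a subtorus $G\subset T^n$ of dimension $r$ with Lie algebra $\g\subset\tn$. For $u\in\interior\Delta$ put $L=L(u)=\mu^{-1}(u)$. The almost complex structure, orientation and spin structure are $T^n$-invariant, as in \cite{I,X}.

The torus acts simply transitively on $L$. Hence $H_1(L,\R)=\tn$, and the $T^n$-invariant forms on $L$, all of which are closed, make up the exterior algebra $\ext\tn^*$. For $w\in\tn$ we write $\iota_w$ and $\Lie_w$ for contraction and Lie derivative along the flow $\exp(tw)$. Since $G$ acts freely, $H_G(L,\R)=H(L/G,\R)=\ext\g^\perp$, where $\g^\perp\subset\tn^*$ is the annihilator of $\g$; see \cite{GS}. Choose two bases $e_1,\dots,e_n$ and $\alpha_1,\dots,\alpha_n$ of $H^1(L,\Z)$, the second one such that $\alpha_{r+1},\dots,\alpha_n$ span $\g^\perp$.

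The \textbf{universal Novikov field} $\nov$ consists of the series $\sum a_iT^{\lambda_i}e^{n_i}$ with $a_i\in\C$, $n_i\in\Z$ and real $\lambda_i\to\infty$, where $\deg e=2$. Those with all $\lambda_i\ge0$ form the \textbf{universal Novikov ring} $\novring$. The series without $e$ form a field $\Lambda$, with valuation $\val$ (the least exponent of $T$) and valuation ring $\Lambda_0$. Throughout, $R$ stands for either $\novring$ or $\nov$. For a real vector space $V$, the module $V\hot R$ consists of the corresponding series with coefficients in $V\otimes\C$.

For $b=\sum x_ie_i=\sum c_i\alpha_i\in H^1(L,\Lambda_0)$, the \textbf{potential function} and its \textbf{gradient} are
\begin{align*}
\po^u(b)&=\sum_{I_\mu(\beta)=2}n_\beta\exp\pair{b,\partial\beta}\,T^{\omega(\beta)/2\pi},\\
v&=\sum_{I_\mu(\beta)=2}n_\beta\exp\pair{b,\partial\beta}\,T^{\omega(\beta)/2\pi}\,\partial\beta\ \in\ \tn\otimes\Lambda_0 .
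\end{align*}
Here $\beta\in\pi_2(X,L)$, $I_\mu$ is the Maslov index, and $n_\beta$ is the disc count recalled in the proof of Lemma \ref{basic}. Put $f_i=\partial\po^u/\partial c_i=\pair{\alpha_i,v}$. Then
\begin{equation}\label{tangent}
f_{r+1}=\dots=f_n=0\quad\Longleftrightarrow\quad v\in\g\otimes\Lambda_0 .
\end{equation}
The coordinates $y_i=\exp(x_i)T^{u_i}$ identify the pairs $(u,b)$, with $b$ taken modulo $H^1(L,2\pi\sqrt{-1}\,\Z)$, with the points $y\in(\Lambda^*)^n$ such that $\val(y)\in\interior\Delta$. We denote by $\Crit_G^\Delta(\po)$ the set of such $y$ at which \eqref{tangent} holds. We denote by $\MLag_G(X,\omega)$ the set of pairs whose equivariant Floer cohomology over $\nov$ (Definition \ref{complex}) is non-zero.

\subsection{Main results}

\begin{enumerate}[1.]
\item \textbf{The Floer differential on invariant forms.}
\begin{prop}[Proposition \ref{formula}]
On $T^n$-invariant forms, the ordinary Floer differential is $\m_1^b=e\,\iota_v$.
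\end{prop}
The reason is that both sides are derivations of the Floer product and agree on one-forms. In the Fano case this description of the differential goes back to Cho-Oh \cite{CO}, who use the classification of holomorphic discs. The induction on degree by the Leibniz rule is the standard way to show that a Floer differential vanishes; see Buhovsky \cite{B}, Biran-Cornea \cite{BC} and \cite[Section 13]{I}. Cho-Lee \cite{CL} use the product to identify Floer complexes of tori with Koszul complexes up to isomorphism. The compatibility of contractions with the $A_\infty$-operators underlies the Cartan models of \cite{Z,FS}. What we add is to compare $\m_1^b$ with the derivation $e\,\iota_v$ instead of with zero. This gives an equality of operators at every $(u,b)$.

\item \textbf{The fibers with non-zero equivariant Floer cohomology.}
\begin{thm}[Theorem \ref{main}; Xiao {\cite[Theorem 2.4]{X}}]
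The coordinates $y$ identify $\MLag_G(X,\omega)$ with $\Crit_G^\Delta(\po)$. A pair $(u,b)$ belongs to this set if and only if its equivariant Floer cohomology over $\novring$ is isomorphic to $H_G(L(u),\R)\otimes\novring$.
\end{thm}
On invariant forms the Cartan differential is $\iota_\xi$, where $\xi\in\g$ is the equivariant parameter, and the equivariant Floer differential is $\iota_{\xi+ev}$. The theorem is read off from this formula.

\item \textbf{Torsion.} At every other pair $(u,b)$ the equivariant Floer cohomology over $\novring$ is a torsion module, which we compute in Corollary \ref{torsion}.
\end{enumerate}
The whole proof of the theorem is in Section \ref{sec:complex}. Section \ref{sec:crit} and Appendix \ref{app} are complements.

\section{The equivariant Floer complex of a Lagrangian torus fiber}\label{sec:complex}

\subsection{The moduli spaces and the Floer operators}

Let $\M_{k+1}(\beta)$ be the moduli space of stable holomorphic discs of class $\beta$ with cyclically ordered boundary marked points $z_0,\dots,z_k$, and let $\ev_0,\dots,\ev_k$ be its evaluation maps to $L$. By Gromov compactness, only finitely many classes below a given area occur. We quote the following construction.

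\begin{thm}[Fukaya-Oh-Ohta-Ono {\cite[Section 11]{I}}; see also {\cite[Section 4.3]{III}}]\label{input}
For $\beta\neq0$ and $k\ge0$, the space $\M_{k+1}(\beta)$ has an oriented $T^n$-equivariant Kuranishi structure of dimension $n+I_\mu(\beta)+k-2$ and a transverse perturbation such that the following holds.
\begin{enumerate}[(a)]
\item The perturbation is lifted from the quotient by the free $T^n$-action, and the evaluation maps are $T^n$-equivariant.
\item The perturbation is pulled back from $\M_1(\beta)$ by the map that forgets $z_1,\dots,z_k$.
\item Integrating over the perturbed spaces, define operators on $\Omega(L)$ by
\[
\m_{k,\beta}(h_1,\dots,h_k)=\pm(\ev_0)_!(\ev_1^*h_1\wedge\dots\wedge\ev_k^*h_k).
\]
Put $\m_{1,0}=d$, $\m_{2,0}(h,h')=(-1)^{\deg h}h\wedge h'$, and $\m_{k,0}=0$ for all other $k$. Then these operators satisfy the $A_\infty$-relations in each class $\beta$.
\end{enumerate}
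\end{thm}

We write signs as in Solomon-Tukachinsky \cite{ST}, whose formulas for $\beta=0$ are those of \cite{X}. Thus the sign in (c) is $(-1)^{1+\sum_j j(\deg h_j+1)}$, and $(\ev_0)_!(\ev_0^*h\wedge\eta)=h\wedge(\ev_0)_!\eta$. The operator $\m_{k,\beta}$ has degree $2-k-I_\mu(\beta)$. On $\Omega(L)\hot R$ put
\[
\m_k^b=\sum_\beta \exp\pair{b,\partial\beta}\,T^{\omega(\beta)/2\pi}e^{I_\mu(\beta)/2}\,\m_{k,\beta},
\qquad h*h'=(-1)^{\deg h}\m_2^b(h,h').
\]
The weights are multiplicative in $\beta$, so the $\m_k^b$ satisfy the $A_\infty$-relations. An odd $R$-linear operator $D$ is a \textbf{derivation} if
\[
D(h*h')=Dh*h'+(-1)^{\deg h}h*Dh'.
\]
We do not need $*$ to be associative. The next lemma collects standard facts.

\begin{lem}\label{basic}\leavevmode
\begin{enumerate}[i)]
\item If $\beta\ne0$ and $I_\mu(\beta)<2$, then $\m_{k,\beta}=0$ for all $k$.
\item $\m_0^b=\po^u(b)\,e$, and $\m_1^b(\alpha)=e\pair{\alpha,v}$ for $\alpha\in\tn^*$.
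\item $\m_1^b$ is a derivation, $\m_1^b(1)=0$, and $(\m_1^b)^2=0$.
\item $\m_1^b$ and $*$ are $T^n$-equivariant. For $w\in\tn$, the operator $\iota_w$ is a derivation and
\[
\m_1^b\,\iota_w+\iota_w\,\m_1^b=\Lie_w .
\]
\end{enumerate}
\end{lem}

\begin{proof}
All moduli spaces in this proof are the perturbed ones. By (a), the action identifies $\ev_0$ with the projection
\begin{equation}\label{product}
L\times\ev_0^{-1}(p)\longrightarrow L,
\end{equation}
where $p\in L$ is any point and $T^n$ acts on the first factor only.

i) By \eqref{product}, $\M_1(\beta)$ is empty unless its dimension $n+I_\mu(\beta)-2$ is at least $n$. If it is empty, so is $\M_{k+1}(\beta)$, by (b).

ii) By i) and for degree reasons, only classes with $I_\mu(\beta)=2$ contribute. For such a class, $\m_{0,\beta}$ is an invariant function, hence a constant; this is the definition of $n_\beta$. By (b), the fiber of $\M_2(\beta)\to\M_1(\beta)$ is the boundary of the disc, cut open at $z_0$. Integrating first over this fiber gives $\m_{1,\beta}(\alpha)=n_\beta\pair{\alpha,\partial\beta}$.\footnote{Orientation conventions contribute a universal sign here. We write it as $+$, following \cite{I,X}. The opposite sign replaces $v$ by $-v$ in what follows and changes no conclusion.}

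iii) If $\beta\ne0$ and one input of $\m_{k,\beta}$ is $1$, the output is zero. Indeed, by (b) the integrand is pulled back under the map that forgets the corresponding marked point, and this map has one-dimensional fibers. In particular $\m_1^b(1)=0$ and $1*h=h*1=h$. Since $\m_0^b$ is a multiple of $1$, the terms containing it cancel in the $A_\infty$-relation with one input and vanish in the relation with two inputs. What remains of these relations is $(\m_1^b)^2=0$ and the derivation property.

iv) Equivariance follows from (a). The operator $\iota_w$ obeys the Leibniz rule for $\wedge$ and commutes with each $\ev_j^*$. By \eqref{product} it also commutes with $(\ev_0)_!$. For $\beta\neq0$, the contributions of $\beta$ to $h*h'$ and to $\m_1^b(h)$ are, without their weights,
\[
(\ev_0)_!(\ev_1^*h\wedge\ev_2^*h')\qquad\text{and}\qquad(-1)^{\deg h}(\ev_0)_!\ev_1^*h .
\]
So $\iota_w$ obeys the Leibniz rule for the first and anticommutes with the second. The class $\beta=0$ contributes $\wedge$ and $d$, and $d\iota_w+\iota_wd=\Lie_w$.
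\end{proof}

We regard elements of the Cartan model $\Omega_G(L)=\Omega(L)^G\otimes S(\g^*)$ as polynomials $h(\xi)$ in a variable $\xi\in\g$ of degree $2$. The Cartan differential is $d_G=d+\iota_\xi$. (It appears with a minus sign in \cite{X}, where fundamental vector fields are defined by $\exp(-t\xi)$.) Equivariant pullback and integration along the fiber are defined by applying the ordinary operations to $h(\xi)$ for each $\xi$ \cite[Section 5.3 and Appendix A]{X}. So passing from $\m_1^b$ to the operator $(\m_1^G)^b$ of \cite{X} amounts to replacing $d$ by $d_G$.

\begin{defn}[Equivariant Floer complex]\label{complex}
Let
\[
C_G(L,R)=\Omega_G(L)\hot R,\qquad \delta=(\m_1^G)^b=\m_1^b+\iota_\xi .
\]
By Lemma \ref{basic}, $\delta^2=\Lie_\xi$, which vanishes on $G$-invariant forms. The cohomology of $\delta$ is the \textbf{equivariant Floer cohomology} $HF_G((L,b),(L,b),R)$, which we abbreviate to $HF_G(R)$.
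\end{defn}

\begin{rmk}
As in \cite{X}, we work with one system of perturbations for all $\beta$. In \cite{I} the system is chosen below an arbitrary energy bound $E$. Read in that way, the chain-level identities of this section hold modulo $T^E$, and formula \eqref{shift} below is the same for every $E$. Appendix \ref{app} shows that allowing Thom forms that depend on $\xi$ leads to the same cohomology.
\end{rmk}

\subsection{The differential on invariant forms}

\begin{prop}\label{formula}
On $\ext\tn^*\otimes R$ we have $\m_1^b=e\,\iota_v$.
\end{prop}

\begin{proof}
By Lemma \ref{basic}, $\ext\tn^*\otimes R$ is closed under $*$, and $D=\m_1^b-e\,\iota_v$ is a derivation that kills $1$ and $\tn^*$. Suppose that $D$ kills all invariant forms of degree at most $p$, and let $\alpha\in\tn^*$ and $h\in\ext^p\tn^*$. By Lemma \ref{basic} i), the difference $\alpha*h-\alpha\wedge h$ is an $R$-linear combination of invariant forms of degree at most $p-1$. Hence
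\[
D(\alpha\wedge h)=D(\alpha*h)=D\alpha*h-\alpha*Dh=0 .
\]
By induction, $D=0$.
\end{proof}

Let $K=(\ext\tn^*\otimes S(\g^*))\hot R$ be the $T^n$-invariant part of $C_G(L,R)$. Proposition \ref{formula} gives
\begin{equation}\label{shift}
d_G=\iota_\xi\qquad\text{and}\qquad\delta=\iota_{\xi+ev}\qquad\text{on }K .
\end{equation}
The classical averaging argument shows that nothing is lost by passing to $K$.

\begin{lem}\label{average}
The inclusion $K\subset C_G(L,R)$ is a homotopy equivalence, both for $\delta$ and for $d_G$.
\end{lem}

\begin{proof}
Let $w_1,\dots,w_n$ be a basis of the lattice $\ker(\exp:\tn\to T^n)$, and put
\[
P_j=\int_0^1\exp(tw_j)^*\,dt,\qquad Q_j=\int_0^1t\,\exp(tw_j)^*\,dt .
\]
These operators commute with $\delta$. Integration by parts and Lemma \ref{basic} iv) give
\[
1-P_j=\Lie_{w_j}Q_j=\delta\,(\iota_{w_j}Q_j)+(\iota_{w_j}Q_j)\,\delta .
\]
So $P_1\cdots P_n$, which is a projection onto $K$, is homotopic to the identity. The same formulas hold with $d_G$ in place of $\delta$.
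\end{proof}

\subsection{The main theorem}

\begin{thm}\label{main}
For $u\in\interior\Delta$ and $b\in H^1(L(u),\Lambda_0)$, with coordinates $y$, the following conditions are equivalent.
\begin{enumerate}[i)]
\item $y\in\Crit_G^\Delta(\po)$.
\item $HF_G((L(u),b),(L(u),b),\novring)\cong H_G(L(u),\R)\otimes_\R\novring$.
\item $(u,b)\in\MLag_G(X,\omega)$, that is, $HF_G((L(u),b),(L(u),b),\nov)\ne0$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{average} we may compute in $K$, where \eqref{shift} holds.

Suppose that i) holds, so that $v\in\g\otimes\Lambda_0$. Define
\[
(\tau h)(\xi)=h(\xi+ev).
\]
This substitution preserves degrees and does not lower exponents of $T$. It is therefore an automorphism of the $R$-module $K$, whose inverse is translation by $-ev$. By \eqref{shift}, $\tau\,d_G=\delta\,\tau$. Since $d_G$ acts separately on the coefficient of each monomial $T^\lambda e^m$, we obtain
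\[
HF_G(R)\cong H(K,d_G)\cong H_G(L,\R)\otimes R
\]
for both choices of $R$. Thus ii) and iii) hold.

Suppose that i) fails, so that $f_i\ne0$ for some $i>r$. Since $\alpha_i$ annihilates $\g$, \eqref{shift} gives
\[
\delta(\alpha_i\wedge h)+\alpha_i\wedge\delta h=\pair{\alpha_i,\xi+ev}\,h=ef_i\,h\qquad\text{for all }h\in K .
\]
Hence $ef_i$ annihilates $HF_G(R)$. It is invertible in $\nov$, so iii) fails. It does not annihilate the non-zero free module $H_G(L,\R)\otimes\novring$, so ii) fails.
\end{proof}

\section{The space $\Crit_G^\Delta(\po)$ and its complement}\label{sec:crit}

\subsection{The rigid analytic structure}

For completeness, we recall why the set in Theorem \ref{main} is analytic.

\begin{prop}[{\cite[Proposition 3.1]{X}}]
The set $\Crit_G^\Delta(\po)$ carries the structure of a rigid analytic space over $\Lambda$.
\end{prop}

\begin{proof}
By \cite[Theorem 4.6]{I}, $\po$ is a single Laurent series in $y$, independent of $u$, which converges whenever $\val(y)\in\interior\Delta$. The $f_i$ are integer combinations of the $y_j\,\partial\po/\partial y_j$, so the same is true of them. Let $\Delta_\epsilon$ be obtained by moving each facet of $\Delta$ inward by a small $\epsilon>0$. The valuation of a monomial is an affine function of $\val(y)$, so convergence over the vertices of $\Delta_\epsilon$ implies uniform convergence over $\Delta_\epsilon$. The Laurent series with this property form an affinoid algebra $\Lambda\pair{\Delta_\epsilon}$ with maximal spectrum $\val^{-1}(\Delta_\epsilon)$ \cite[Proposition 6.9]{R}. As $\epsilon$ decreases, each of the spaces $\Sp\bigl(\Lambda\pair{\Delta_\epsilon}/(f_{r+1},\dots,f_n)\bigr)$ is an affinoid subdomain of the later ones. They glue to a rigid analytic space with underlying set $\Crit_G^\Delta(\po)$.
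\end{proof}

\subsection{Torsion and an example}

\begin{cor}\label{torsion}
Suppose that $y\notin\Crit_G^\Delta(\po)$, and let $\sigma=\min_{i>r}\val(f_i)$. Then, ignoring the grading,
\[
HF_G(\novring)\cong\bigl(\novring/T^\sigma\novring\bigr)^{\oplus 2^{n-r-1}} .
\]
\end{cor}

\begin{proof}
Let $\alpha_1^*,\dots,\alpha_n^*$ be the basis of $\tn$ dual to the $\alpha_i$; its first $r$ vectors span $\g$. Write $v=v'+T^\sigma w$ with $v'=\sum_{i\le r}f_i\alpha_i^*$. Translation by $ev'$ identifies $(K,\delta)$ with $(K,\iota_\xi+eT^\sigma\iota_w)$. This is the completed tensor product of
\[
\bigl(\ext(\alpha_1,\dots,\alpha_r)\otimes S(\g^*),\ \iota_\xi\bigr)\qquad\text{and}\qquad\bigl(\ext\g^\perp\otimes\novring,\ eT^\sigma\iota_w\bigr).
\]
The first factor is the Koszul resolution of $\R$, so it is homotopy equivalent to $\R$ as a complex of real vector spaces. One coordinate of $w$ is a unit of $\Lambda_0$, so $\g^\perp\otimes\Lambda_0$ has a basis on which $w$ takes the values $1,0,\dots,0$. In this basis the second factor is a sum of $2^{n-r-1}$ copies of the complex $\novring\xrightarrow{eT^\sigma}\novring$.
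\end{proof}

\begin{rmk}
Non-constant discs have positive area, so $\sigma>0$ and $HF_G(\novring)$ is never zero. The last display of \cite[Theorem 2.4]{X} is printed with $\novring$. It must be read with $\nov$, as in the definition of $\MLag_G(X,\omega)$ and in the introduction of \cite{X}.
\end{rmk}

\begin{eg}[The diagonal circle acting on $\mathbb{CP}^2$]
Here $\po=y_1+y_2+z$ with $z=T/(y_1y_2)$, so $v=(y_1-z,\,y_2-z)$. This vector is tangent to the diagonal circle exactly when $y_1=y_2$. The fibers that have non-zero equivariant Floer cohomology over $\nov$ for some $b$ are therefore those with $u_1=u_2$, as found in \cite[Section 3.2]{X}. If $u_1\ne u_2$, then $HF_G(\novring)\cong\novring/T^{\min(u_1,u_2)}\novring$.
\end{eg}

\appendix
\section{Other equivariant Thom forms}\label{app}

In \cite[Section 5.2]{X} a perturbation includes an equivariant Thom form. For perturbations lifted from the quotient by $T^n$, this form does not depend on $\xi$. One could also integrate against Thom forms that do depend on $\xi$. Suppose that such a choice retains the properties on which the definition of $HF_G$ and its link with $\po$ rest: the $A_\infty$-relations, compatibility with the forgetful maps, and $\m^G_{0,\beta}=\m_{0,\beta}$. Then the forgetful-map arguments in Lemma \ref{basic} ii) and iii) give the hypotheses of the next proposition. So the cohomology is unchanged, and Theorem \ref{main} applies to it. The use of iterated products below follows Cho-Lee \cite[Section 4]{CL}.

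\begin{prop}
Let $\delta'$ be a linear differential and $\circ$ a bilinear product on the graded module $C_G(L,\novring)$, congruent to $d_G$ and $\wedge$ modulo $T^\lambda$ for some $\lambda>0$. Suppose that $1$ is a two-sided unit for $\circ$, that $\delta'$ is a derivation of $\circ$, and that $\delta'\alpha_i=ef_i$ for $i>r$. Then $(C_G(L,\novring),\delta')$ is homotopy equivalent to $(C_G(L,\novring),\delta)$.
\end{prop}

\begin{proof}
The pair $(\delta,*)$ satisfies the hypotheses, so it suffices to compare $\delta'$ with the fixed complex $(\ext\g^\perp\otimes\novring,\,e\,\iota_v)$. Put $\Phi(1)=1$ and
\[
\Phi(\alpha_{i_1}\wedge\dots\wedge\alpha_{i_k})=\alpha_{i_1}\circ\Phi(\alpha_{i_2}\wedge\dots\wedge\alpha_{i_k})\qquad(r<i_1<\dots<i_k).
\]
The Leibniz rule gives $\delta'1=0$ and then, by induction on $k$, shows that $\Phi$ is a cochain map. Modulo $T^\lambda$ it is induced by the quasi-isomorphism $(\ext\g^\perp,0)\to(\Omega_G(L),d_G)$. The cone of the latter is an acyclic complex of real vector spaces, so it has a contracting homotopy $s$. Let $\partial$ be the differential on the cone of $\Phi$. The operator $U=\partial s+s\partial$ commutes with $\partial$ and is congruent to $1$ modulo $T^\lambda$, so a geometric series inverts it. Then $sU^{-1}$ contracts the cone of $\Phi$.
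\end{proof}

Inverting $T$ gives the same statement over $\nov$.

\end{document}
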